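# First-passage percolation with arbitrary edge weights in random triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-passage percolation on large uniform triangulations, with i.i.d. edge weights of an arbitrary law $\nu$ on $[0,\infty)$. Curien and Le Gall proved that, if $\nu$ has compact support in $(0,\infty)$, the weighted distance is asymptotically a constant multiple of the graph distance. We show that for two typical vertices this holds for every $\nu$, and that it holds uniformly over all pairs of vertices if and only if $\nu((t,\infty))=o(t^{-4})$. The constant is positive if and only if $\nu(\{0\})$ is below the bond percolation threshold $(2\sqrt3-1)/11$. For weights equal to $0$ with probability $p$ and to $1$ otherwise, we compute it exactly: it is the positive part of $1-2\sqrt3\,p/(1-p)$. We also obtain a shape theorem in the UIPT.

## 1 Introduction

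Many families of random planar maps, equipped with the rescaled graph distance, converge to the Brownian map [LG13, Mie13]. One may ask how strongly the edge lengths can be perturbed before this limit is lost. For triangulations, Curien and Le Gall [CLG19] showed that independent lengths bounded away from zero and infinity only multiply large distances by a constant. They expected that this assumption could be weakened considerably, and they regarded an explicit evaluation of the constant as out of reach. In this paper we determine exactly for which laws their theorem holds and for which laws the constant is positive. We also evaluate the constant for Bernoulli weights.

**Weighted distances.** Let $\mathcal T_n$ be a uniform rooted plane triangulation with $n+1$ vertices, loops and multiple edges being allowed. Given the map, its edges receive independent weights $w(e)$ with law $\nu$ on $[0,\infty)$. We write $\mathrm d_w(x,y)$ for the least total weight of a path from $x$ to $y$, and $\mathrm d_{\rm gr}$ for the graph distance. Throughout,
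$$q(t)=\nu((t,\infty)),\qquad p_c=\frac1{1+2\sqrt3}=\frac{2\sqrt3-1}{11}.$$
The number $p_c$ is the bond percolation threshold of these triangulations [AC15, BCM19].

**Finite triangulations.** Let $o_n,o_n'$ be two independent uniform vertices of $\mathcal T_n$. Our main result (Theorem 1) states that, for every law $\nu$, there is a *time constant* $\mathbf c(\nu)\in[0,\infty)$ such that
$$n^{-1/4}\,\big|\mathrm d_w(o_n,o_n')-\mathbf c(\nu)\,\mathrm d_{\rm gr}(o_n,o_n')\big|\longrightarrow0\quad\text{in probability.}\tag{1}$$
No moment is required, and $\nu$ may have an atom at $0$. The uniform statement
$$n^{-1/4}\sup_{x,y\in\mathsf V(\mathcal T_n)}\big|\mathrm d_w(x,y)-\mathbf c(\nu)\,\mathrm d_{\rm gr}(x,y)\big|\longrightarrow0\quad\text{in probability}\tag{2}$$
holds if and only if
$$\lim_{t\to\infty}t^4\,q(t)=0.\tag{3}$$
Condition (3) is also necessary and sufficient for Gromov–Hausdorff convergence to a multiple of the Brownian map (Corollary 14).

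**The time constant.** We prove that
$$\mathbf c(\nu)>0\iff\nu(\{0\})<p_c.\tag{4}$$
For the Bernoulli law $\beta_p=p\,\delta_0+(1-p)\,\delta_1$ we obtain (Theorem 2)
$$\mathbf c(\beta_p)=g(p):=\begin{cases}1-2\sqrt3\,\dfrac p{1-p}&\text{if }p<p_c,\\[4pt]0&\text{if }p\ge p_c.\end{cases}\tag{5}$$
In this case $\mathrm d_w$ is the graph distance in the map obtained by contracting each edge with probability $p$. Formula (5) also gives an explicit lower bound on $\mathbf c(\nu)$ for every $\nu$.

**The UIPT.** If $\nu(\{0\})<p_c$ and (3) holds, the same constant governs distances in the Uniform Infinite Planar Triangulation $\mathcal T_\infty$. The $\mathrm d_w$-ball of large radius $r$ is close to the graph ball of radius $r/\mathbf c(\nu)$ (Theorem 3).

**Comparison with earlier work.** The theorem of [CLG19], which we use as an input, was carried over to quadrangulations and general maps by Lehéricy [Leh22], still for compact support in $(0,\infty)$. The weakest assumptions we know of are those of Stufler [Stu22] and of Albenque, Fusy and Lehéricy [AFL23], for simple triangulations and their duals. There the weights are bounded below by a positive constant and have an exponential moment. This excludes, for instance, the uniform law on $[0,1]$, the exponential law, and all polynomial tails. The explicit constants found in [CLG17, CLG19] concern the graph distance and the Eden distance on the dual map.

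On $\mathbb Z^d$, necessary and sufficient moment conditions for the shape theorem go back to Cox and Durrett [CD81], and the analog of (4) is due to Kesten [Kes86]. No formula like (5) is known there. Condition (3) also appears in the work of Janson and Marckert [JM05] on discrete snakes.

**Extensions.** In the models of [Leh22, Stu22], we show that (3) suffices for weights bounded below by a positive constant (Theorem 4). We do not claim that (3) is optimal in all those models. We do not treat infinite weights, which on $\mathbb Z^d$ are covered by [CT16, GMPT17].

### Ideas of proofs and methods

Section 2 lists the results that we quote. Section 3 deals with small weights. We combine the exponential decay of subcritical clusters [BCM19] with the sprinkling method of [ACCFR83], and obtain a version of Kesten's lemma [Kes86] on the weight of self-avoiding paths.

Section 4 deals with large weights. Going around heavy edges is an idea of [CD81, CK81], and it is combined with resampling on $\mathbb Z^d$ in [CNN23]. Here we use only the fact that the dual graph is trivalent. This gives a truncation inequality valid in every deterministic triangulation, whatever its vertex degrees. Section 5 passes to the UIPT by the absolute continuity argument of [CLG19].

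Section 6 treats Bernoulli weights. We build a peeling process that grows the $\mathrm d_w$-balls, by running the bond percolation exploration of Angel and Curien [AC15] inside the peeling by layers of [Ang03, CLG17]. Its speed is computed with a Lyapunov function related to the interpolated height of [BC17]. As in [CLG19], the constant is then read off the volume growth. Since the resulting expression vanishes at $p_c$, it also settles the critical case of (4). Section 7 contains the main theorems, and a counting estimate is proved in the Appendix.

## 2 Background

This section fixes notation and states the known results that we use. We write w.h.p. for "with probability tending to $1$", and $o_{\mathbb P}(u_n)$ for a quantity whose ratio to $u_n$ tends to $0$ in probability.

### 2.1 Enumeration

Let $\mathbb T_{m,\ell}$ be the set of rooted triangulations of the $\ell$-gon with $m$ inner vertices, and let $\Lambda=12\sqrt3$. By [CLG19, Section 2.1 and Lemma 1], there is a constant $K$ such that, for all $m,\ell\ge1$,
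$$\#\mathbb T_{m,\ell}\underset{m\to\infty}{\sim}C(\ell)\Lambda^mm^{-5/2},\qquad\#\mathbb T_{m,\ell}\le K\,C(\ell)\Lambda^mm^{-5/2},\qquad C(\ell)=\frac{3^{\ell-2}\,\ell\,(2\ell)!}{4\sqrt{2\pi}\,(\ell!)^2}.\tag{6}$$
Put $Z(\ell)=\sum_m\Lambda^{-m}\#\mathbb T_{m,\ell}$. The Boltzmann law gives mass $\Lambda^{-m}/Z(\ell)$ to each element of $\mathbb T_{m,\ell}$. Set
$$\varphi(\ell)=12^{-\ell}C(\ell),\qquad\mu(j)=12^{-j}Z(j+1).$$
Then $\varphi(\ell+1)/\varphi(\ell)=1+1/(2\ell)$. The identity $\sum_{j\ge0}Z(j+1)z^j=\frac12+\frac{(1-12z)^{3/2}-1}{24\sqrt3\,z}$, from the same section of [CLG19], gives
$$\sum_{j\ge0}\mu(j)=\frac12-\frac1{2\sqrt3},\qquad\sum_{j\ge0}j\,\mu(j)=\frac1{2\sqrt3}.\tag{7}$$

The map $\mathcal T_n$ has $6(n-1)$ oriented edges, and its law is invariant under re-rooting at a uniform one. Doubling the root edge and inserting a loop between the two copies turns $\mathcal T_n$ into a uniform element $\mathcal T_n^{(1)}$ of $\mathbb T_{n,1}$. The same operation turns $\mathcal T_\infty$ into the UIPT of the $1$-gon $\mathcal T^{(1)}_\infty$. It preserves the vertices and the graph distance. If one copy keeps the weight of the root edge, it changes $\mathrm d_w$ by at most that weight, so none of our asymptotic statements is affected.

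The root vertex is denoted by $\rho$. The hull $B_R^\bullet$ is the union of the faces incident to a vertex at graph distance less than $R$ from $\rho$, together with the finite components of the complement. In a finite map with a marked vertex at distance greater than $R$ from $\rho$, one adds instead the components that do not contain the marked vertex. The outer boundary of the hull is a simple cycle at distance $R$ from $\rho$.

### 2.2 Distances, percolation and peeling

**(A)** [CLG19, Theorem 1] If $\nu$ has compact support in $(0,\infty)$, then (2) holds with a positive constant.

**(B)** [LG13], [CLG19, Appendix A1] The space $(\mathsf V(\mathcal T_n),3^{1/4}n^{-1/4}\mathrm d_{\rm gr})$ converges in distribution to the Brownian map $(\mathbf m_\infty,D^*)$ in the Gromov–Hausdorff sense. The variable $n^{-1/4}\mathrm d_{\rm gr}(o_n,o_n')$ converges in distribution to a positive variable. For all $\varepsilon,\delta>0$ there is $N$ such that, for every $n$, $N$ independent uniform vertices form an $\varepsilon n^{1/4}$-net with probability at least $1-\delta$.

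**(C)** [BCM19, Theorem 1.1] Choose a rooted plane triangulation with probability proportional to $\Lambda^{-\#\text{vertices}}$, and open each edge independently with probability $p<p_c$. The probability that the root edge is open and that its cluster has at least $k$ vertices decays exponentially in $k$.

**(D)** [CLG19, proof of Theorem 2] Let $\overline{\mathcal T}{}^{(1)}_n$ be $\mathcal T_n^{(1)}$ with a uniform marked inner vertex. For every $\delta>0$ there are an integer $\alpha$ and a constant $K$ such that, for all large $R$,
$$\mathbb P\big(B_R^\bullet(\mathcal T_\infty^{(1)})=\mathrm t\big)\le K\,\mathbb P\big(B_R^\bullet(\overline{\mathcal T}{}^{(1)}_{\alpha R^4})=\mathrm t\big)$$
for all $\mathrm t$ outside a set that contains $B_R^\bullet(\mathcal T_\infty^{(1)})$ with probability at most $\delta$.

**(E)** [CLG17, Theorem 2 and Section 6.1] Let $|\cdot|$ denote the number of triangles. Then $R^{-4}|B_R^\bullet(\mathcal T^{(1)}_\infty)|$ converges in distribution to a variable $\mathcal W$ with values in $(0,\infty)$.

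**(F)** [Ang03], [CLG17, Sections 3 and 6.1] A peeling process of $\mathcal T^{(1)}_\infty$ is an increasing sequence of finite explored maps $\mathsf T_k$, starting from the boundary loop. Each $\mathsf T_k$ has a simple outer boundary $\partial\mathsf T_k$ of length $P_k$. At each step one chooses an edge of $\partial \mathsf T_k$ without looking at the unexplored part, and reveals the triangle beyond it. Let $u$ and $v$ be the left and right endpoints of this edge, and let $z$ be the third vertex of the triangle. Given the past, if $P_k=\ell$, the possible outcomes are the following.

- With probability $\frac1{\sqrt3}\varphi(\ell+1)/\varphi(\ell)$, the vertex $z$ is new, and $P_{k+1}=\ell+1$.
- For $0\le j<\ell$, with probability $\mu(j)\varphi(\ell-j)/\varphi(\ell)$, there is a *right swallow of size $j$*. This means that $z$ lies $j$ steps to the right of $v$, and that these $j$ edges and one side of the triangle enclose a finite hole. The hole is filled by a Boltzmann triangulation of the $(j+1)$-gon and added to the explored map, so that $P_{k+1}=\ell-j$.
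- *Left swallows* are defined symmetrically, starting from $u$, and have the same probabilities.

In particular, the law of $(P_k,|\mathsf T_k|)_{k\ge0}$ does not depend on how the edges are chosen. Moreover,
$$P_k\longrightarrow\infty\quad\text{a.s.}\tag{8}$$
Indeed, $1/\varphi(P_k)$ is a supermartingale by (7), hence it converges. Since $P_k$ increases infinitely often and $\varphi$ is strictly increasing, (8) follows.

We say that $\nu$ *has time constant* $c$ if (1) holds with the constant $c$. By (B), this is equivalent to the convergence in probability of $\mathrm d_w(o_n,o'_n)/\mathrm d_{\rm gr}(o_n,o'_n)$ to $c$. The time constant is therefore unique, and linear inequalities between distances for coupled weights pass to the time constants.

## 3 Weights close to zero

We first show that, below the percolation threshold, a long path cannot have small average weight.

**Lemma 1.** *Assume that $\nu(\{0\})<p_c$. There are $\kappa,A>0$ such that, w.h.p., every self-avoiding path of $\mathcal T_n$ with $k\ge A\log n$ edges has weight at least $\kappa k$.*

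*Proof.* Choose $b>0$ and $s\in(0,1)$ such that $1-(1-s)q(b)<p_c$. Mark each edge independently with probability $s$, and call an edge open if it is marked or has weight at most $b$. The open edges form a subcritical percolation.

By (6), the triangulation in (C) has $n+1$ vertices with probability of order $n^{-5/2}$, and given this event it is distributed as $\mathcal T_n$. So there are $K,\lambda>0$ such that, in $\mathcal T_n$, the root edge starts an open self-avoiding path with $k$ edges with probability at most $Kn^{5/2}e^{-\lambda k}$.

Choose $\theta>0$ with $s^{-\theta}\le e^{\lambda/2}$. Let $E_k$ be the event that the root edge starts a self-avoiding path with $k$ edges, at most $\theta k$ of which have weight greater than $b$. Given the map and the weights, such a path is open with probability at least $s^{\theta k}$. Hence
$$\mathbb P(E_k)\le Kn^{5/2}e^{-\lambda k/2}.$$
By re-rooting, the probability that some oriented edge starts such a path is at most $6n\,\mathbb P(E_k)$. The sum of this bound over $k\ge(8/\lambda)\log n$ tends to $0$. We take $A=8/\lambda$ and $\kappa=\theta b$. ∎

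**Proposition 2.** *If $\nu$ has bounded support and $\nu(\{0\})<p_c$, then $\nu$ has a positive time constant.*

*Proof.* For $\eta>0$, the weights $w+\eta$ have a time constant $c_\eta$ by (A), and $c_\eta$ decreases to a limit $c$ as $\eta\downarrow0$. On the event of Lemma 1, a self-avoiding $\mathrm d_w$-geodesic from $x$ to $y$ has at most $\mathrm d_w(x,y)/\kappa+A\log n$ edges. Thus, w.h.p.,
$$\kappa\,(\mathrm d_{\rm gr}-A\log n)\le\mathrm d_w\le\mathrm d_{w+\eta}\le(1+\eta/\kappa)\,\mathrm d_w+\eta A\log n.$$
It follows that $c\ge\kappa$, and that $\mathrm d_w(o_n,o_n')/\mathrm d_{\rm gr}(o_n,o_n')$ lies between $c_\eta/(1+\eta/\kappa)-o_{\mathbb P}(1)$ and $c_\eta+o_{\mathbb P}(1)$. Letting $\eta\downarrow0$ completes the proof. ∎

## 4 Large weights

In this section we reduce (1) to bounded weights, and we show that the passage from (1) to (2) is governed by (3).

### 4.1 Bypassing heavy edges

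Let $\mathrm t$ be a deterministic finite plane triangulation, and let $x,y$ be two of its vertices. Two edges are *neighbors* if they are incident to a common face. Every edge has at most $4$ neighbors, and connectedness of edge sets refers to this relation. A given edge belongs to at most $16^{k-1}$ connected sets of size $k$, because such a set is the range of a walk with $2(k-1)$ steps. A *dual cycle* is a simple cycle of the dual map, identified with the set of edges that it crosses. It is a connected set.

Assume that $\nu$ has unbounded support, and fix $0<b_1<b_2$ such that $\pi:=\nu([b_1,b_2])>0$. Let $L>b_2$ be large enough that $32\,q(L)\le\pi$. An edge is *heavy* if its weight exceeds $L$, and a *cluster* is a connected component of the set of heavy edges. For a cluster $S$, let $\partial S$ be the set of edges outside $S$ that have a neighbor in $S$. These edges are not heavy, and $\#\partial S\le4\,\#S$. Finally, let $\mathcal E_L(x,y)$ be the event that no dual cycle made of heavy edges separates $x$ from $y$.

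**Lemma 3.** *Suppose that $\mathcal E_L(x,y)$ holds. Let $\gamma$ be a path from $x$ to $y$, and let $\mathcal S$ be a set of clusters. Then $x$ and $y$ are joined by a path with edges in*
$$F=\Big(\gamma\setminus\bigcup_{S\in\mathcal S}S\Big)\cup\bigcup_{S\in\mathcal S}\partial S.$$

*Proof.* Otherwise the complement of $F$ contains a minimal cut separating $x$ from $y$. By planarity this cut is a dual cycle $\Gamma$. It meets $\gamma$, necessarily at an edge of some $S\in\mathcal S$. Since $\Gamma$ is connected and avoids $\partial S$, it is contained in $S$. This contradicts $\mathcal E_L(x,y)$. ∎

**Lemma 4.** *There is a constant $K_L$, which does not depend on $\mathrm t$, $x$ or $y$, such that for every $M\ge L$,*
$$\mathbb E\Big[\big(\mathrm d_w(x,y)-\mathrm d_{w\wedge M}(x,y)\big)\mathbf 1_{\mathcal E_L(x,y)}\Big]\le K_L\,q(M)\,\mathrm d_{\rm gr}(x,y).$$

*Proof.* We drop $(x,y)$ from the notation. Let $\gamma$ be the first self-avoiding $\mathrm d_{w\wedge M}$-geodesic from $x$ to $y$, for some fixed ordering of paths. Let $\mathcal S$ be the set of clusters that contain an edge of $\gamma$ of weight greater than $M$. By Lemma 3, on $\mathcal E_L$,
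$$\mathrm d_w\le\mathrm d_{w\wedge M}+4L\sum_{S\in\mathcal S}\#S.\tag{9}$$

For a deterministic connected set $S$ of size $k$, consider the events
$$\mathcal A_S=\mathcal E_L\cap\{S\in\mathcal S\},\qquad\mathcal A'_S=\mathcal E_L\cap\{\gamma\cap S\ne\varnothing\}\cap\{w(e)\in[b_1,b_2]\text{ for all }e\in S\}.$$
Start from a configuration in $\mathcal A_S$, and replace the weights on $S$ by arbitrary values in $[b_1,b_2]$. The set of heavy edges shrinks, so $\mathcal E_L$ still holds. The truncated weight of the old geodesic strictly decreases, while paths avoiding $S$ keep their weight. Every new geodesic therefore meets $S$, and the new configuration belongs to $\mathcal A'_S$.

Now condition on the weights outside $S$. The conditional probability of $\mathcal A_S$ is at most $k\,q(M)q(L)^{k-1}$. If it is positive, the preceding observation shows that the conditional probability of $\mathcal A_S'$ is $\pi^k$. Hence
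$$\mathbb P(\mathcal A_S)\le k\,q(M)\,q(L)^{k-1}\pi^{-k}\,\mathbb P(\mathcal A_S').$$
On the other hand, $\gamma$ has at most $\mathrm d_{w\wedge M}/b_1$ edges with weight in $[b_1,b_2]$, so that
$$\sum_{\#S=k}\mathbf 1_{\mathcal A_S'}\le16^{k-1}\,b_1^{-1}\,\mathrm d_{w\wedge M}\,\mathbf 1_{\mathcal E_L}.$$
We insert these two bounds in (9), and use $16q(L)/\pi\le1/2$ and $\sum_kk^22^{1-k}=12$. With $H=48L/(\pi b_1)$, this gives
$$\mathbb E\big[(\mathrm d_w-\mathrm d_{w\wedge M})\mathbf 1_{\mathcal E_L}\big]\le H\,q(M)\,\mathbb E\big[\mathrm d_{w\wedge M}\mathbf 1_{\mathcal E_L}\big].\tag{10}$$
The case $M=L$ shows that $\mathbb E[\mathrm d_w\mathbf 1_{\mathcal E_L}]\le(1+H)L\,\mathrm d_{\rm gr}$. Since $\mathrm d_{w\wedge M}\le\mathrm d_w$, the lemma follows from (10) with $K_L=H(1+H)L$. ∎

### 4.2 Truncation

The next lemma is proved in the Appendix.

**Lemma 5.** *There is a constant $K$ such that, for all $n\ge2$ and $k\ge1$, the expected number of dual cycles of length $k$ separating $o_n$ from $o_n'$ in $\mathcal T_n$ is at most $K^k$.*

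**Proposition 6.** *Suppose that, for every $M>0$, the law of $w\wedge M$ has a time constant $c_M$. Then $c=\lim_{M\to\infty}c_M$ is finite, and $\nu$ has time constant $c$.*

*Proof.* We may assume that $\nu$ has unbounded support. By Lemma 5, the probability that $\mathcal E_L(o_n,o_n')$ fails is at most $\sum_{k\ge1}(Kq(L))^k$. Lemma 4 and Markov's inequality then give, for $\varepsilon>0$ and $M\ge L$,
$$\mathbb P\big(\mathrm d_w(o_n,o_n')-\mathrm d_{w\wedge M}(o_n,o_n')>\varepsilon\,\mathrm d_{\rm gr}(o_n,o_n')\big)\le\sum_{k\ge1}(Kq(L))^k+\frac{K_L\,q(M)}\varepsilon.$$
Choosing first $L$ and then $M$ large, we see that the left-hand side tends to $0$ as $M\to\infty$, uniformly in $n$.

For $M'>M$ we have $\mathrm d_{w\wedge M}\le\mathrm d_{w\wedge M'}\le\mathrm d_w$. So, if $M$ is large, $0\le c_{M'}-c_M\le\varepsilon$ for all $M'>M$, and $c$ is finite. The same uniform convergence shows that $\mathrm d_w(o_n,o_n')/\mathrm d_{\rm gr}(o_n,o_n')\to c$ in probability. ∎

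### 4.3 Uniform estimates

**Lemma 7.** *Assume (3), and let $\bar w<\infty$ be the mean of $\nu$. Let $\mathcal M_n$ be random connected graphs with $O(n)$ edges, whose diameters divided by $n^{1/4}$ are tight. Then*
$$\sup_{x,y\in\mathsf V(\mathcal M_n)}\big(\mathrm d_w(x,y)-2\bar w\,\mathrm d_{\rm gr}(x,y)\big)=o_{\mathbb P}(n^{1/4}).$$

*Proof.* We condition on $\mathcal M_n$, and we may assume that its diameter is at most $n^{1/4}\log n$. For each pair $x,y$, fix a graph geodesic $\gamma$ between them, independently of the weights. Put $u=n^{1/5}$.

Since $q(u)=O(n^{-4/5})$, the probability that $\gamma$ has at least four edges of weight greater than $u$ is $O\big((n^{-11/20}\log n)^4\big)=o(n^{-2})$. Let $\Sigma$ be the sum of those weights on $\gamma$ that are at most $u$. From $e^t\le1+2t$ on $[0,1]$ we get $\mathbb E[e^{\Sigma/u}]\le\exp(2\bar w\,\mathrm d_{\rm gr}(x,y)/u)$, and so
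$$\mathbb P\big(\Sigma>2\bar w\,\mathrm d_{\rm gr}(x,y)+3u\log n\big)\le n^{-3}.$$
There are $O(n^2)$ pairs. Hence, w.h.p., for all $x$ and $y$,
$$\mathrm d_w(x,y)\le2\bar w\,\mathrm d_{\rm gr}(x,y)+3u\log n+3\max_ew(e).$$
Finally, (3) implies that $\max_ew(e)=o_{\mathbb P}(n^{1/4})$. ∎

**Proposition 8.** *Suppose that $\nu$ has time constant $c$. If (3) holds, then (2) holds with the constant $c$. If (3) fails, then along a subsequence, with probability bounded away from $0$, some vertex of $\mathcal T_n$ is at $\mathrm d_w$-distance greater than $n^{1/4}$ from all the others. In that case (2) fails for every constant.*

*Proof.* Assume (3), and fix $\varepsilon,\delta>0$. Take $N$ independent uniform vertices as in (B). By (1), the error $|\mathrm d_w-c\,\mathrm d_{\rm gr}|$ is $o_{\mathbb P}(n^{1/4})$ on all pairs of these vertices. On the event that they form an $\varepsilon n^{1/4}$-net, Lemma 7 and the triangle inequality give
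$$\sup_{x,y}|\mathrm d_w(x,y)-c\,\mathrm d_{\rm gr}(x,y)|\le2(2\bar w+c)\,\varepsilon n^{1/4}+o_{\mathbb P}(n^{1/4}).$$
This proves (2).

For the converse, let $Y_n$ be the number of vertices of degree $1$ in $\mathcal T_n$. The face around such a vertex is bounded by its edge, taken twice, and by a loop. Deleting the root vertex and its edge is thus a bijection from the triangulations whose root vertex has degree $1$ onto $\mathbb T_{n-1,1}$. By re-rooting and (6),
$$\mathbb E[Y_n]=6(n-1)\,\frac{\#\mathbb T_{n-1,1}}{\#\mathbb T_{n,1}}\sim\frac n{2\sqrt3}.$$
Since $Y_n\le n+1$, it follows that $\mathbb P(Y_n\ge n/10)\ge1/10$ for large $n$.

If (3) fails, there are $\lambda>0$ and $t_i\to\infty$ such that $t_i^4q(t_i)\ge\lambda$. For $n=\lfloor t_i^4\rfloor$ we have $q(n^{1/4})\ge\lambda/(n+1)$. Along this subsequence, with probability bounded away from $0$, one of the $Y_n$ pendant edges has weight greater than $n^{1/4}$. Its endpoint of degree $1$ is the required vertex. Considering the two ends of this edge shows that (2) fails. ∎

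## 5 From finite triangulations to the UIPT

Let $\mathsf B_r$ be the set of vertices at graph distance at most $r$ from $\rho$.

**Proposition 9.** *Suppose that (2) holds with a constant $c>0$. Then, in $\mathcal T_\infty$ and in $\mathcal T_\infty^{(1)}$,*
$$\sup_{x,y\in\mathsf B_r}|\mathrm d_w(x,y)-c\,\mathrm d_{\rm gr}(x,y)|=o_{\mathbb P}(r).$$
*Moreover, for every $\varepsilon\in(0,1)$, w.h.p. as $r\to\infty$,*
$$\mathsf B_{(1-\varepsilon)r/c}\subset\{x:\mathrm d_w(\rho,x)\le r\}\subset\mathsf B_{(1+\varepsilon)r/c}.\tag{11}$$

*Proof.* It suffices to consider $\mathcal T_\infty^{(1)}$ and integer $r$. Fix $\eta\in(0,c)$. For a weighted hull $\mathcal H$ of radius $6r$, let $\mathrm d_w^{\mathcal H}$ be the distance obtained by using only the edges of $\mathcal H$. Say that $\mathcal H$ is *good* if, for all $x,y\in\mathsf B_r$,
$$|\mathrm d^{\mathcal H}_w(x,y)-c\,\mathrm d_{\rm gr}(x,y)|\le\eta r\qquad\text{and}\qquad\mathrm d_w^{\mathcal H}(x,\partial\mathcal H)\ge4cr,$$
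where $\partial\mathcal H$ is the outer boundary. This property depends only on $\mathcal H$, because graph geodesics between vertices of $\mathsf B_r$ stay in $\mathsf B_{2r}$.

Fix $\delta>0$, take $\alpha$ as in (D), and put $n=\alpha(6r)^4$. By (2), w.h.p. $|\mathrm d_w-c\,\mathrm d_{\rm gr}|\le\eta r$ everywhere in $\mathcal T_n^{(1)}$. On this event, if the hull of radius $6r$ is defined, its outer boundary is at $\mathrm d_w$-distance at least $4cr$ from $\mathsf B_r$. Two vertices of $\mathsf B_r$ are at $\mathrm d_w$-distance at most $3cr$, so their geodesics stay in the hull, which is therefore good.

In both models the weights are i.i.d. given the hull. So (D) shows that $B_{6r}^\bullet(\mathcal T_\infty^{(1)})$ is good with probability at least $1-\delta-o(1)$. When it is good, a path that starts in $\mathsf B_r$ and leaves the hull has weight at least $4cr$, and hence $\mathrm d_w=\mathrm d_w^{\mathcal H}$ on $\mathsf B_r$. This proves the first assertion.

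To get (11), apply it with the radius $r'=\lfloor(1+\varepsilon)r/c\rfloor$. For the second inclusion, note that a path from $\rho$ to the complement of $\mathsf B_{r'}$ visits a vertex at graph distance exactly $r'$. ∎

## 6 Bernoulli weights

Throughout this section $p\in[0,p_c)$ is fixed, and the edges of $\mathcal T_\infty^{(1)}$ carry weights with law $\beta_p$. Edges of weight $0$ are called *open*. The inequality $p<p_c$ means precisely that
$$\mathsf a=\mathsf a(p):=\frac1{2\sqrt3}-\frac p{1-p}>0.$$
We construct a peeling process that grows the $\mathrm d_w$-balls, compute its speed, and deduce the time constant.

### 6.1 The exploration

An edge of $\mathsf T_k$ is *inner* if it is not on $\partial\mathsf T_k$. The weight of an edge is revealed at the latest when it becomes inner. For a vertex $z$, let $\mathcal C(z)$ be the set of vertices joined to $z$ by open inner edges, including $z$ itself.

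The exploration proceeds in layers. Layer $r$ starts at a time $\sigma_r$, with $\sigma_0=0$, and at that time all boundary vertices are colored black. During the layer, boundary vertices are black or white, and the black ones form a nonempty arc. Each step has three parts.

1. Let $v$ be the left end of the black arc. If its left neighbor is white, reveal the weight of the boundary edge on the left of $v$. If this edge is open, color the neighbor black and repeat. Stop when a weight $1$ is found or when all boundary vertices are black.
2. Peel the edge $e$ immediately to the left of the black arc. If all boundary vertices are black, choose $e$ by a fixed rule, and regard the arc as starting at the right endpoint of $e$. If the third vertex $z$ of the triangle is new, color it white. The other vertices keep their colors.
3. If no black vertex remains on the boundary, which requires a right swallow, examine $\mathcal C(z)$. If it meets $\mathsf T_{\sigma_r}$, color $z$ black. Otherwise the layer ends, and $\sigma_{r+1}$ is the time just after this step.

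An edge examined in part 1 is either peeled at once or gets two black endpoints. Consequently, between steps, the weight of a boundary edge with a white endpoint is still unrevealed. The weights can be sampled as the exploration proceeds, so (F) applies. We let $\mathcal F_k$ be the information available at time $k$.

**Lemma 10.** *If $\sigma_r<\infty$, every vertex of $\partial\mathsf T_{\sigma_r}$ is at $\mathrm d_w$-distance exactly $r$ from $\rho$.*

*Proof.* We argue by induction on $r$. During layer $r$, black vertices are at distance at most $r$ from $\rho$. White vertices are at distance at most $r+1$, since each was adjacent to a black vertex when it was discovered. This gives the upper bound at time $\sigma_{r+1}$.

For the lower bound, we check that the following property holds after each step of layer $r$.

$(*)$ *For every white vertex $y$, the set $\mathcal C(y)$ contains no other boundary vertex and no vertex of $\mathsf T_{\sigma_r}$.*

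Initially there is no white vertex, and part 1 preserves $(*)$. In part 2, the new inner edges are $e$ and the edges of the filled hole, if there is one, including its boundary. The edge $e$ has weight $1$ unless all boundary vertices were black.

If $y\ne z$ is white and stays on the boundary, then $y$ is not on the hole. By $(*)$, the set $\mathcal C(y)$ contains no endpoint of a new open inner edge, so it is unchanged. If $z$ is new, then $\mathcal C(z)=\{z\}$. There remains the case where $z$ is an old white vertex.

- In a left swallow, all old vertices on the hole are white. The new set $\mathcal C(z)$ is contained in the union of the hole and of the old sets $\mathcal C(\cdot)$ of these vertices. So $(*)$ holds for $z$.
- In a right swallow, all black vertices disappear. The other boundary vertices are white, and their sets $\mathcal C(\cdot)$ do not contain $z$. Part 3 leaves $z$ white only if $\mathcal C(z)$ avoids $\mathsf T_{\sigma_r}$. So $(*)$ holds again.

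At the end of the layer all boundary vertices are white. An open path from $\mathsf T_{\sigma_r}$, stopped when it first hits $\partial\mathsf T_{\sigma_{r+1}}$, would use only inner edges and contradict $(*)$. Every path from $\rho$ to $\partial\mathsf T_{\sigma_{r+1}}$ meets $\partial\mathsf T_{\sigma_r}$, and therefore has weight at least $r+1$. ∎

### 6.2 The duration of a layer

We now consider a single layer. We condition on the past, and shift time so that the layer starts at time $0$, with perimeter $P_0=\ell$, and ends at time $T$. All estimates below are uniform in the past.

For $k<T$, let $N_k$ be the number of black vertices at time $k$, and set $N_T=0$. Put $\Delta_k=P_{k+1}-P_k$. Let $J_k$ be the size of the right swallow at step $k$, or $0$ if there is none. The number of vertices colored in part 1 can be written as $G_k\wedge(P_k-N_k)$, where $\mathbb P(G_k=i)=p^i(1-p)$ for $i\ge0$. Here $G_k$ is independent of $\mathcal F_k$ and of $(\Delta_k,J_k)$, and we include it in $\mathcal F_{k+1}$. We will use three facts.

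First, for $k<T$,
$$\min(N_k+G_k-J_k,\;P_{k+1}-1)\le N_{k+1}\le\max(N_k+G_k-J_k,\;1),\qquad|N_{k+1}-N_k|\le G_k+|\Delta_k|.\tag{12}$$
Indeed, $N_{k+1}=N_k+G_k-J_k$ except in two situations. If all old white vertices are colored black or swallowed on the left, then $P_{k+1}-1\le N_{k+1}\le N_k+G_k-J_k$. If all black vertices are swallowed on the right, then $N_k+G_k-J_k\le0$ and $N_{k+1}\in\{0,1\}$. The last bound in (12) holds because black vertices are lost only through swallows.

Second, $\Delta_k\le1$, $0\le J_k\le|\Delta_k|$, and $\mathbb P(\Delta_k=-j\mid\mathcal F_k)\le2\mu(j)$ for $j\ge1$, because $\varphi$ is increasing. The conditional laws of $(G_k,J_k,\Delta_k)$ are thus uniformly integrable. By (F) and (7), as $P_k\to\infty$,
$$\mathbb P(J_k=j\mid\mathcal F_k)\to\mu(j)\ \ (j\ge1),\qquad\mathbb E[\Delta_k\mid\mathcal F_k]\to0,\qquad\mathbb E[G_k-J_k\mid\mathcal F_k]\to-\mathsf a.\tag{13}$$

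Third, for every integer $h\ge1$ there is $\delta_h>0$ such that
$$\mathbb P(T=k+1\mid\mathcal F_k)\ge\delta_h\quad\text{on }\{k<T,\ N_k\le h<P_k\}.\tag{14}$$
To see this, ask that the first edge examined has weight $1$, that a right swallow of size $j=N_k$ occurs, and that the hole has no inner vertex. The hole then has $2j-1$ edges. Those incident to the white vertex $z$ have unrevealed weights, and we ask that they all have weight $1$. These requirements have probability bounded below in terms of $h$ and $p$. They leave $\mathcal C(z)$ unchanged, so the layer ends by $(*)$.

**Lemma 11.** *We have $T<\infty$ a.s. Moreover, for every $\varepsilon>0$ there is $\ell_0$ with the following property. If $\zeta=\inf\{k:P_k<\ell_0\}$ and $\xi=\sum_{k<T\wedge\zeta}1/P_k$, then $\mathbb E[\xi]$ is bounded uniformly in $\ell$, and*
$$\limsup_{\ell\to\infty}\mathbb E\,|\xi-1/\mathsf a|\le\varepsilon.$$

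*Proof.* We begin with an upper bound on $\mathbb E[\xi]$. Fix $\eta\in(0,\mathsf a/2)$ such that $(\mathsf a-2\eta)^{-1}\le\mathsf a^{-1}+\varepsilon$. Choose $h$ such that $\sum_j(j\wedge h)\mu(j)-\frac p{1-p}>\mathsf a-\eta$, and set
$$D=\frac1{\delta_h}\Big(\mathsf a+\frac p{1-p}\Big),\qquad\Psi_k=N_k+D\,\mathbf 1_{\{N_k\ge1\}},\qquad\Phi_k=\frac{\Psi_k}{P_k}\in[0,1+D].$$
If $k<T$ and $P_k$ is large enough, then
$$\mathbb E[\Psi_{k+1}-\Psi_k\mid\mathcal F_k]\le-(\mathsf a-\eta).$$
When $N_k>h$, this follows from (13) and the bound $N_{k+1}\le N_k+G_k-(J_k\wedge h)$, which is implied by (12). When $N_k\le h$, it follows from (14) and $N_{k+1}\le N_k+G_k$.

Next, we have the identity
$$P_k(\Phi_{k+1}-\Phi_k)=\Psi_{k+1}-\Psi_k-\Phi_{k+1}\Delta_k.$$
Together with (12), it gives
$$|\Phi_{k+1}-\Phi_k|\le\min\Big(1+D,\ \frac{G_k+D+(2+D)|\Delta_k|}{P_k}\Big).$$
By (13) and uniform integrability, both terms in
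$$\mathbb E[\Phi_{k+1}\Delta_k\mid\mathcal F_k]=\Phi_k\,\mathbb E[\Delta_k\mid\mathcal F_k]+\mathbb E[(\Phi_{k+1}-\Phi_k)\Delta_k\mid\mathcal F_k]$$
tend to $0$ uniformly as $P_k\to\infty$. We can therefore choose $\ell_0$ such that
$$\mathbb E[\Phi_{k+1}-\Phi_k\mid\mathcal F_k]\le-\frac{\mathsf a-2\eta}{P_k}\quad\text{on }\{k<T,\ P_k\ge\ell_0\}.$$
Summing over $k<T\wedge\zeta$ and using $\Phi\ge0$, we obtain
$$\mathbb E[\xi]\le\frac{1+D/\ell}{\mathsf a-2\eta}.\tag{15}$$

The same argument can be started at any time $m$. Since $P_k\le\ell+k$, we have $\sum_k1/P_k=\infty$. So, a.s., either the layer ends or the perimeter is below $\ell_0$ at some time $k\ge m$. By (8), it follows that $T<\infty$ a.s.

We turn to the lower bound. Put $X_k=\sum_{i<k}(G_i-J_i)$, where the exploration is continued after time $T$. We claim that, as $\ell\to\infty$,
$$\max_{k\le\ell/\mathsf a}\big(|P_k-\ell|+|X_k+\mathsf ak|\big)=o_{\mathbb P}(\ell).\tag{16}$$
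Stop both processes when the perimeter first falls below $\ell/2$. Before that time, the increments of $P_k$ and of $X_k+\mathsf ak$ have conditional means $o(1)$, by (13). Split each increment according to whether its absolute value exceeds a large constant. The large parts have small conditional $L^1$ norm, by uniform integrability. The centered bounded parts have partial sums of order $\sqrt\ell$, by Doob's inequality. This proves (16) for the stopped processes, and hence shows that w.h.p. they are not stopped.

From $N_0=P_0$ and (12), an induction gives, for $k\le T$,
$$N_k\ge\min_{0\le i\le k}\big(P_i-1+X_k-X_i\big).$$
By (16), $N_k\ge\ell-\mathsf ak-o_{\mathbb P}(\ell)$ uniformly in $k\le T\wedge(\ell/\mathsf a)$. Since $N_T=0$, we get $T\wedge\zeta\ge\ell/\mathsf a-o_{\mathbb P}(\ell)$. Using (16) again, $\xi\ge1/\mathsf a-o_{\mathbb P}(1)$, and so $\mathbb E[(1/\mathsf a-\xi)_+]\to0$. The lemma now follows from (15) and
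$$\mathbb E|\xi-1/\mathsf a|=\mathbb E[\xi]-1/\mathsf a+2\,\mathbb E[(1/\mathsf a-\xi)_+].\qquad∎$$

We return to the original time index, and set $I_k=\sum_{i<k}1/P_i$.

**Proposition 12.** *As $r\to\infty$, $I_{\sigma_r}/r\to1/\mathsf a$ in probability.*

*Proof.* Fix $\varepsilon>0$, and let $\xi_r$ be the variable of Lemma 11 for layer $r$. By (8), $P_{\sigma_r}\to\infty$ a.s. Lemma 11 and dominated convergence give $\limsup_r\mathbb E|\xi_r-1/\mathsf a|\le\varepsilon$. Again by (8), a.s. $\xi_r=I_{\sigma_{r+1}}-I_{\sigma_r}$ for all large $r$. Thus $I_{\sigma_r}/r$ differs by a term tending to $0$ a.s. from $r^{-1}\sum_{i<r}\xi_i$, whose $L^1$ distance to $1/\mathsf a$ is at most $\varepsilon+o(1)$. Since $\varepsilon$ is arbitrary, the result follows. ∎

### 6.3 Identification of the constant

**Proposition 13.** *For $0\le p<p_c$, the law $\beta_p$ has time constant $1-2\sqrt3\,p/(1-p)$.*

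*Proof.* By Propositions 2 and 8, $\beta_p$ satisfies (2) with a constant $c(p)>0$, and clearly $c(0)=1$. Fix $\varepsilon\in(0,1)$. By Lemma 10 and (11), applied with the radii $r-1$ and $r$, w.h.p. all vertices of the cycle $\partial\mathsf T_{\sigma_r}$ are at graph distance between
$$R_1=\lfloor(1-\varepsilon)r/c(p)\rfloor\quad\text{and}\quad R_2=\lfloor(1+\varepsilon)r/c(p)\rfloor$$
from $\rho$. This cycle separates $\rho$ from infinity, so on that event $B^\bullet_{R_1}\subset\mathsf T_{\sigma_r}\subset B^\bullet_{R_2+1}$. Since $\varepsilon$ is arbitrary, (E) shows that
$$r^{-4}\,|\mathsf T_{\sigma_r}|\longrightarrow c(p)^{-4}\,\mathcal W\quad\text{in distribution.}$$

Now let $\tau(s)=\min\{k:I_k\ge s\}$. By Proposition 12, w.h.p. as $s\to\infty$,
$$\sigma_{\lfloor(1-\varepsilon)\mathsf as\rfloor}\le\tau(s)\le\sigma_{\lfloor(1+\varepsilon)\mathsf as\rfloor}.$$
Consequently,
$$s^{-4}\,|\mathsf T_{\tau(s)}|\longrightarrow\Big(\frac{\mathsf a(p)}{c(p)}\Big)^4\,\mathcal W\quad\text{in distribution.}$$
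The left-hand side is a function of $(P_k,|\mathsf T_k|)_{k\ge0}$, so by (F) its law does not depend on $p$. As $0<\mathcal W<\infty$ a.s., the ratio $\mathsf a(p)/c(p)$ does not depend on $p$ either. Its value at $p=0$ is $1/(2\sqrt3)$, and therefore $c(p)=2\sqrt3\,\mathsf a(p)$. ∎

## 7 First-passage percolation with arbitrary weights

We now combine the preceding sections.

**Theorem 1.** *Let $\nu$ be any probability measure on $[0,\infty)$.*

1. *There is a constant $\mathbf c(\nu)\in[0,\infty)$ such that (1) holds.*
2. *We have $\mathbf c(\nu)>0$ if and only if $\nu(\{0\})<p_c$.*
3. *The uniform convergence (2) holds if and only if $t^4\,\nu((t,\infty))\to0$ as $t\to\infty$.*

*Proof.* Suppose first that $\nu$ is supported on $[0,M]$. If $\nu(\{0\})<p_c$, Proposition 2 gives a positive time constant. If $\nu(\{0\})\ge p_c$, then for every $p<p_c$ we can couple $w$ with weights $w'$ of law $\beta_p$ so that $w\le Mw'$. By Proposition 13,
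$$\frac{\mathrm d_w(o_n,o_n')}{\mathrm d_{\rm gr}(o_n,o_n')}\le M\Big(1-2\sqrt3\,\frac p{1-p}\Big)+o_{\mathbb P}(1).$$
Letting $p\uparrow p_c$, we find that $\nu$ has time constant $0$.

For a general law, Proposition 6 now shows that $\nu$ has a time constant, equal to the nondecreasing limit of those of $w\wedge M$. Truncation does not change the atom at $0$, so the second assertion follows from the bounded case. The third assertion is Proposition 8. ∎

In the next statement, vertices at $\mathrm d_w$-distance $0$ are identified.

**Corollary 14.** *If (3) holds, then*
$$\big(\mathsf V(\mathcal T_n),\,3^{1/4}n^{-1/4}\mathrm d_w\big)\longrightarrow\big(\mathbf m_\infty,\,\mathbf c(\nu)D^*\big)$$
*in distribution in the Gromov–Hausdorff sense, jointly with the convergence in (B) and with the same Brownian map. If (3) fails, these spaces do not converge in distribution to any connected compact metric space.*

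*Proof.* The first assertion follows from (2) and (B). For the second, note that a space with at least two points, one of which is at distance greater than $1$ from all the others, is at Gromov–Hausdorff distance at least $1/2$ from every connected compact space. It remains to apply Proposition 8. ∎

**Theorem 2.** *For every $p\in[0,1]$ we have $\mathbf c(\beta_p)=g(p)$, where $g$ is defined in (5). For every law $\nu$,*
$$\mathbf c(\nu)\ge\int_0^\infty g\big(\nu([0,t])\big)\,\mathrm dt.$$

*Proof.* The first assertion combines Proposition 13 and Theorem 1. For the second, fix $\delta>0$ and $k\ge1$. The weights $w_i=\mathbf 1_{\{w>i\delta\}}$ have law $\beta_p$ with $p=\nu([0,i\delta])$, and $w\ge\delta\sum_{i=1}^kw_i$. Hence $\mathrm d_w\ge\delta\sum_{i=1}^k\mathrm d_{w_i}$, which gives
$$\mathbf c(\nu)\ge\delta\sum_{i=1}^kg\big(\nu([0,i\delta])\big).$$
The integrand is bounded and nonincreasing, so we may let $k\to\infty$ and then $\delta\to0$. ∎

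Theorem 1 and Proposition 9 immediately give the shape theorem.

**Theorem 3.** *Assume (3) and $\nu(\{0\})<p_c$. In the UIPT,*
$$r^{-1}\sup_{x,y\in\mathsf B_r}|\mathrm d_w(x,y)-\mathbf c(\nu)\,\mathrm d_{\rm gr}(x,y)|\longrightarrow0\quad\text{in probability,}$$
*and the inclusions (11) hold w.h.p. with $c=\mathbf c(\nu)$.*

Finally, we weaken the integrability assumptions in the other models mentioned in the Introduction.

**Theorem 4.** *Let $\mathcal M_n$ be a uniform simple triangulation with $n+1$ vertices, or its dual, or a uniform quadrangulation with $n$ faces, or a uniform planar map with $n$ edges. If $\nu$ is supported on $[\kappa,\infty)$ for some $\kappa>0$ and satisfies (3), then (2) holds in $\mathcal M_n$, with a positive constant depending on the model and on $\nu$.*

*Proof.* In each case $(\mathsf V(\mathcal M_n),n^{-1/4}\mathrm d_{\rm gr})$ converges in distribution to a multiple of the Brownian map [ABA17, AFL23, LG13, Mie13, BJM14]. By [Stu22, Theorems 1.1 and 1.2] and [Leh22, Theorem 1], (2) holds for $w\wedge M$ with a constant $c_M>0$, for every $M\ge\kappa$. These constants are nondecreasing in $M$, and at most $2\bar w$ by Lemma 7. Let $c$ be their limit.

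Condition on $\mathcal M_n$, fix two vertices $x,y$, and define $\gamma$ as in the proof of Lemma 4. Given the other weights, $\mathbf 1_{\{e\in\gamma\}}$ is a nonincreasing function of $w(e)$, so it is negatively correlated with $(w(e)-M)_+$. Also, the expected number of edges of $\gamma$ is at most $\bar w\,\mathrm d_{\rm gr}(x,y)/\kappa$. Hence
$$\mathbb E\big[\mathrm d_w(x,y)-\mathrm d_{w\wedge M}(x,y)\,\big|\,\mathcal M_n\big]\le\mathbb E\Big[\sum_{e\in\gamma}(w(e)-M)_+\,\Big|\,\mathcal M_n\Big]\le\frac{\bar w}\kappa\,\mathrm d_{\rm gr}(x,y)\int_M^\infty q(t)\,\mathrm dt.$$

For $\varepsilon>0$, the Gromov–Hausdorff convergence provides an $\varepsilon n^{1/4}$-net, depending only on $\mathcal M_n$, whose cardinality is tight. Letting $n\to\infty$ and then $M\to\infty$ in the last bound shows that $|\mathrm d_w-c\,\mathrm d_{\rm gr}|=o_{\mathbb P}(n^{1/4})$ on this net. We conclude with Lemma 7, as in the proof of Proposition 8. ∎

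## Appendix

*Proof of Lemma 5.* We count the quadruples $(\mathrm t,x,y,\Gamma)$, where $\mathrm t$ is a rooted plane triangulation with $n+1$ vertices and $\Gamma$ is a dual cycle of length $k$ separating the vertices $x$ and $y$.

Put a new vertex in the middle of each of the $k$ edges crossed by $\Gamma$, and cut the sphere along $\Gamma$. This gives two maps with a simple boundary of length $k$, which we root at the two copies of one boundary edge. Their inner vertices are the vertices of $\mathrm t$, and they contain $x$ and $y$ respectively.

Each face visited by $\Gamma$ is cut into a triangle and a quadrilateral. Split the quadrilateral by the diagonal issued from the initial vertex of its boundary edge. We obtain two pointed triangulations of the $k$-gon, with $m\ge1$ and $m'\ge1$ inner vertices, where $m+m'=n+1$.

The quadruple can be recovered from these two pointed triangulations and two further pieces of information. The first is, for each of the $k$ boundary edges, the side on which the quadrilateral lay. The second is the position of the root edge of $\mathrm t$. By (6), the number of quadruples is therefore at most
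$$6n\,2^k\sum_{m+m'=n+1}m\,m'\;\#\mathbb T_{m,k}\,\#\mathbb T_{m',k}\le K'\,n\,2^k\,C(k)^2\Lambda^n\sum_{m+m'=n+1}(mm')^{-3/2}\le K''\,2^k\,C(k)^2\,\Lambda^nn^{-1/2},$$
with absolute constants $K'$ and $K''$. The number of triples $(\mathrm t,x,y)$ is $(n+1)^2\,\#\mathbb T_{n,1}$, which is at least a positive constant times $\Lambda^nn^{-1/2}$. Since $C(k)$ grows at most exponentially, the lemma follows. ∎

## References

Statement and section numbers refer to the arXiv versions.

[ABA17] L. Addario-Berry and M. Albenque, The scaling limit of random simple triangulations and random simple quadrangulations. *Ann. Probab.* 45 (2017).

[ACCFR83] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces. *Comm. Math. Phys.* 92 (1983).

[AFL23] M. Albenque, É. Fusy and T. Lehéricy, Random cubic planar graphs converge to the Brownian sphere. *Electron. J. Probab.* 28 (2023); arXiv:2203.17245.

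[Ang03] O. Angel, Growth and percolation on the uniform infinite planar triangulation. *Geom. Funct. Anal.* 13 (2003).

[AC15] O. Angel and N. Curien, Percolations on random maps I: half-plane models. *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).

[BCM19] O. Bernardi, N. Curien and G. Miermont, A Boltzmann approach to percolation on random triangulations. *Canad. J. Math.* 71 (2019); arXiv:1705.04064.

[BJM14] J. Bettinelli, E. Jacob and G. Miermont, The scaling limit of uniform random plane maps, via the Ambjørn–Budd bijection. *Electron. J. Probab.* 19 (2014).

[BC17] T. Budd and N. Curien, Geometry of infinite planar maps with high degrees. *Electron. J. Probab.* 22 (2017).

[CNN23] V. H. Can, S. Nakajima and V. Q. Nguyen, Lipschitz-continuity of time constant in generalized first-passage percolation. arXiv:2312.03550.

[CT16] R. Cerf and M. Théret, Weak shape theorem in first passage percolation with infinite passage times. *Ann. Inst. H. Poincaré Probab. Statist.* 52 (2016).

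[CD81] J. T. Cox and R. Durrett, Some limit theorems for percolation processes with necessary and sufficient conditions. *Ann. Probab.* 9 (1981).

[CK81] J. T. Cox and H. Kesten, On the continuity of the time constant of first-passage percolation. *J. Appl. Probab.* 18 (1981).

[CLG17] N. Curien and J.-F. Le Gall, Scaling limits for the peeling process on random maps. *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017); arXiv:1412.5509.

[CLG19] N. Curien and J.-F. Le Gall, First-passage percolation and local modifications of distances in random triangulations. *Ann. Sci. Éc. Norm. Supér.* 52 (2019), 631–701; arXiv:1511.04264.

[GMPT17] O. Garet, R. Marchand, E. B. Procaccia and M. Théret, Continuity of the time and isoperimetric constants in supercritical percolation. *Electron. J. Probab.* 22 (2017).

[JM05] S. Janson and J.-F. Marckert, Convergence of discrete snakes. *J. Theoret. Probab.* 18 (2005).

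[Kes86] H. Kesten, Aspects of first passage percolation. *Lecture Notes in Math.* 1180, Springer, 1986.

[LG13] J.-F. Le Gall, Uniqueness and universality of the Brownian map. *Ann. Probab.* 41 (2013).

[Leh22] T. Lehéricy, First-passage percolation in random planar maps and Tutte's bijection. *Electron. J. Probab.* 27 (2022); arXiv:1906.10079.

[Mie13] G. Miermont, The Brownian map is the scaling limit of uniform random plane quadrangulations. *Acta Math.* 210 (2013).

[Stu22] B. Stufler, First-passage percolation on random simple triangulations. arXiv:2203.07297.
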